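# Patrolling by equally spaced insertions: a short proof of the logarithmic approximation for min-max weighted latency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alamdari, Fata and Smith proved that the min-max weighted latency walk problem can be approximated within $O(\log\min\{n,\rho\})$ by a closed walk of size $O(n\min\{n,\rho\})$. Here $n$ is the number of vertices and $\rho$ is the ratio of the largest weight to the smallest. We give a self-contained one-page proof. Start with a tour of all vertices, and insert tours of heavier and heavier vertices at $2,4,8,\dots$ equally spaced moments. Equally spaced visits stay equally spaced, so it suffices to bound the total length.

## 1. The problem and the result

Let $(V,d)$ be a metric space with $n\ge2$ points, called vertices. Each vertex $v$ has a weight $\phi(v)\in(0,1]$, scaled so that some vertex $r$ has weight $1$. Put $\rho=1/\min_v\phi(v)$. As in [1], a general connected graph is replaced by its shortest-path metric.

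The *latency* of $v$ in an infinite walk is the supremum of the distances travelled between consecutive visits to $v$. It is infinite if $v$ is visited only finitely often. The *cost* of the walk is
$$\max_{v\in V}\ \phi(v)\cdot\operatorname{latency}(v),$$
and OPT is the infimum of the costs of all infinite walks. The cost of a closed walk is the cost of its infinite repetition. Its *size* is the number of vertex visits it contains.

**Theorem.** *Let $m=\min\{n,\rho\}$, and let $k$ be the least positive integer with $2^k\ge m$. One can compute, in deterministic polynomial time, a closed walk of size at most $2m(n+1)$ and cost at most $(4k+2)\,\mathrm{OPT}$.*

### Previous results

Alamdari, Fata and Smith [1] gave two algorithms:

- an $O(\log\rho)$-approximation of size $O(n\rho)$ (their Theorem 5.2);
- an $O(\log n)$-approximation of size $O(n^2)$ (their Theorem 5.4), whose ratio is in fact $O(\log\min\{n,\rho\})$ (their Corollary 5.5).

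The theorem above contains all of these guarantees. The explicit ratios in [1] are $8\log_2\rho+O(1)$ and $8\log_2 n+O(1)$, assuming optimal travelling salesman tours.

Gąsieniec et al. [2] obtained the same two orders of approximation under the name *continuous bamboo garden trimming*. Afshani et al. [3, Section 3] give a compact version of the $O(\log\rho)$ schedule of [1, 2] and extend it to several robots. Bosman et al. [4, Section 4] give short proofs of the analogous bounds for a related problem with daily tours from a depot. I know of no published ratio of smaller order for general metrics.

These proofs share one design. They cut a tour of each weight class into short pieces and assemble rounds containing one piece from each class. A further argument for very light vertices is then needed to replace $\log\rho$ by $\log n$.

### What is new

The new contribution is the construction of the walk and its analysis. Pieces and rounds are replaced by one observation:

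> If $q$ divides $q'$, then $q$ equally spaced points on a circle remain equally spaced when arcs of equal length are inserted at $q'$ equally spaced points.

One loop and one sum then give both approximation ratios. The leading constant drops from $8$ to $4$, and the only subroutine is a minimum spanning tree.

Several ingredients are not new. Power-of-two thresholds and the lower bounds in Step 1 are essentially those of [1, 2]. Shortening very long periods to about $n$ appears in [1, 4]. Turning a spanning tree into a tour is classical [6]. Letting frequent jobs interrupt rare ones is the idea of rate-monotonic scheduling [5], which is well known to waste no time when the periods divide one another. No result of these papers is assumed below.

## 2. Proof of the theorem

Put $R=\max_v d(r,v)$, and define
$$V_i=\{v:\phi(v)\ge2^{-i}\}\quad(1\le i<k),\qquad V_k=V.$$
Let $\operatorname{MST}(V_i)$ be the length of a minimum spanning tree of $V_i$. Let $T_i$ be the tour that starts at $r$, visits $V_i$ in depth-first order of this tree, and returns to $r$. Walking around the tree uses each edge twice, so by the triangle inequality the length of $T_i$ satisfies $|T_i|\le2\operatorname{MST}(V_i)$.

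**Step 1: lower bounds.** We claim that
$$2R\le\mathrm{OPT}\qquad\text{and}\qquad\operatorname{MST}(V_i)\le2^i\,\mathrm{OPT}\quad(1\le i\le k).\tag{1}$$

Follow any infinite walk of finite cost $c$ at unit speed. Every $v\ne r$ is visited between some two consecutive visits to $r$, so $2R\le c$.

Suppose all weights in $V_i$ are at least $2^{-i}$. Once every vertex has been visited, the next $2^ic$ time units contain a visit to each vertex of $V_i$. Joining these visits in order gives $\operatorname{MST}(V_i)\le2^ic$.

Otherwise $i=k$ and $2^k<\rho$, so $2^k\ge n$. The star centred at $r$ then gives $\operatorname{MST}(V_k)\le nR\le2^kc$. This proves (1).

**Step 2: the construction.** A *timetable* is a circle with finitely many marks, labelled by vertices, such that the arc between consecutive marks $u,v$ has length at least $d(u,v)$. Reading the labels around the circle gives a closed walk. The distance it travels from one mark to another is at most the length of the corresponding arc.

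Let the *block* $B_i$ be a segment of length $|T_i|+2R$, consisting of the tour $T_i$ laid out with a mark at each visit and an empty margin of length $R$ at each end.

Cutting a timetable at any point and gluing in a block gives another timetable. Indeed, the first and last marks of the block are $r$, and every vertex is within $R$ of $r$. If the cut falls on a mark, we put the block just before that mark.

> **Algorithm.** Close $B_k$ into a circle. For $i=k-1,k-2,\dots,1$, insert a copy of $B_i$ at each of $2^{k-i}$ equally spaced points of the current circle. Output the closed walk of the final timetable.

**Step 3: the analysis.** Exactly $2^{k-i}$ copies of $B_i$ are used. By (1), the final circumference is
$$L=\sum_{i=1}^k2^{k-i}\bigl(|T_i|+2R\bigr)\le\sum_{i=1}^k2^{k-i}\bigl(2^{i+1}+1\bigr)\,\mathrm{OPT}\le2^k(2k+1)\,\mathrm{OPT}.\tag{2}$$

Fix a vertex $v$, and let $i$ be the least index with $v\in V_i$. Then $\phi(v)\le2^{1-i}$. When the copies of $B_i$ are placed, they provide $2^{k-i}$ equally spaced marks of $v$.

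These marks remain equally spaced, because each later stage $j<i$ inserts exactly $2^{i-j}$ copies of $B_j$ into each arc between them. Hence $v$ has latency at most $L/2^{k-i}$, and
$$\phi(v)\cdot\operatorname{latency}(v)\le2^{1-i}\cdot\frac{L}{2^{k-i}}=\frac{2L}{2^k}\le(4k+2)\,\mathrm{OPT}.\tag{3}$$

There are $2^k-1<2m$ blocks, each with at most $n+1$ marks, which gives the size bound. The algorithm computes $k=O(\log n)$ minimum spanning trees and makes $k$ passes over a list of $O(n^2)$ marks, so it runs in polynomial time. ∎

## 3. Comparison with the earlier proofs

Here is a schematic run with $k=3$, where each letter is one unit of length. The blocks are $B_3=$ `cccc`, $B_2=$ `bbbb` and $B_1=$ `a`.

```
start         cccc
insert B_2    bbbbcc bbbbcc
insert B_1    abbb abcc abbb abcc
```

In the final circle each `a` recurs after 4 units, each `b` after 8, and each `c` after 16. Later blocks interrupt earlier ones, but the proof never needs to know where.

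The table shows what replaces each part of the argument in [1].

| Task | In [1] | Here |
|---|---|---|
| Match weights to periods | A rounded instance and a comparison of optima (Lemma 3.2) | The inequality $\phi(v)\le2^{1-i}$ |
| Build the walk | Partition each tour, then assemble a binary decomposition (Definition 4.3, Algorithm 2) | Insert whole tours |
| Bound the latencies | Bound every round, then count the rounds between visits (Lemmas 4.4 and 5.1, Theorem 5.2) | Divide $L$ by the number of equally spaced visits |
| Replace $\rho$ by $n$ | Remove and reinsert light vertices, with a second analysis (Algorithm 3, Theorem 5.4) | Take $V_k=V$ and use the star bound |

The later treatments [2, 3] are more compact than [1], but still advance through the class tours piece by piece and count rounds. The short argument in [4] uses a rounding lemma and obtains its pieces from a cited approximation algorithm for the min-max multiple travelling salesman problem. To reach $\log n$, it splits the input into two instances and schedules them differently. Section 2 needs none of these steps.

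## 4. A by-product: tree metrics

This section is not needed for the theorem. The round-based analysis pays for one connecting trip per class in every round. In our construction the margins form a geometric series. Indeed, the formula for $L$ in (2), together with (3), gives
$$\text{cost}\le4R+\sum_{i=1}^k2^{1-i}|T_i|.\tag{4}$$
As a result, the unchanged algorithm has a constant ratio on trees. For their related problem, Bosman et al. [4] obtain ratio 6 on trees by a separate algorithm.

**Proposition.** *If $d$ is the path metric of a tree on $V$, the walk of Section 2 has cost at most $22\,\mathrm{OPT}$.*

*Proof.* For a tree edge $e$, let $\ell(e)$ be its length, and let $w(e)$ be the largest weight of a vertex that $e$ separates from $r$.

Trace a walk of finite cost $c$ in the tree. Eventually, every time interval of length $c/w(e)$ contains visits to both sides of $e$, and hence a full crossing of $e$. So in the long run the walk spends at least a fraction $w(e)\ell(e)/c$ of its time on $e$. Summing over edges gives $\sum_e w(e)\ell(e)\le\mathrm{OPT}$.

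For $i<k$, the edges with $w(e)\ge2^{-i}$, together with $r$, form a subtree containing $V_i$. Walking around this subtree shows that $\operatorname{MST}(V_i)$ is at most twice its length, so $|T_i|$ is at most four times its length. Therefore
$$\sum_{i<k}2^{1-i}|T_i|\le8\sum_e\ell(e)\sum_{i:\,2^{-i}\le w(e)}2^{-i}\le16\sum_e w(e)\ell(e)\le16\,\mathrm{OPT}.$$
By (1), the term $i=k$ of (4) is at most $4\,\mathrm{OPT}$, and $4R\le2\,\mathrm{OPT}$. ∎
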